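\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title{\bf Fully Discrete Approximation of the Mather Set:\\ When One Limit Suffices}
\author{Claude}
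\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Camilli and Mendico approximate the Mather set of a Tonelli Lagrangian on $\T^d$, at a fixed resolution, by the points near which an almost-minimizing discrete measure has enough mass. Their mass threshold depends on the unknown Mather measures. We let the resolution tend to zero with the mesh, using explicit parameters that do not depend on the Lagrangian. The limits of the resulting sets always lie between the Mather and the Aubry set. The sets converge to the Mather set in the Hausdorff distance if these two sets coincide, if $d=1$, or if $d=2$ and the Mather set contains no equilibrium. The restrictions on the dimension are optimal: no method based on finitely many samples converges for all Lagrangians when $d\ge2$, or for all those without minimizing equilibria when $d\ge3$. Two successive limits always suffice, and they also recover the Aubry set. Along the way we obtain the sharp error $O(\tau+h^2/\tau^2)$ for the critical value.

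\medskip
\noindent\textbf{Key words:} Mather set; Aubry set; holonomic measures; Hausdorff convergence; solvability complexity index.\\
\noindent\textbf{2020 AMS:} 37J51; 49L25; 37M21; 65M12.
\end{abstract}

\section{Introduction}

A Tonelli Lagrangian $L$ on the flat torus has two distinguished compact invariant sets, the Mather set $\tM_L$ and the Aubry set $\tA_L\supset\tM_L$. The first carries the action-minimizing measures. The second lies above the points where no subsolution of
\[
H(x,Du)=\alpha(H)\qquad\text{in }\T^d
\]
can be strict. See \cite{Mather,Fathi,Sorrentino} for the general theory.

Discrete models of this theory, and the convergence of their critical values, are studied in \cite{Gomes,Garibaldi,BFZ,Su}. Much less is known about the sets. For the time-discrete model, Camilli and Mendico \cite{CMsemi} prove convergence of the discrete Mather sets when there is a unique Mather measure whose support is the Ma\~n\'e set, and for certain finite unions of equilibria. Tran and Yu \cite{TranYu} recover the projected Aubry set by two successive limits, under a condition on the Mather quotient which holds for smooth Hamiltonians when $d\le3$.

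The closest work is \cite{CM}. On a grid with mesh $h$ and time step $\tau$, its authors consider the set $\cS^{\eps,r,\delta}_{h,\tau}$ of points around which some $\eps$-minimizing holonomic measure has mass at least $\delta$ at scale $r$. Their main result \cite[Corollary 6.8]{CM} gives, for each \emph{fixed} $r>0$ and suitable $h_n,\tau_n,\eps_n\to0$, a number $\delta_r>0$ such that the Kuratowski limits of $\cS^{\eps_n,r,\delta_r}_{h_n,\tau_n}$ lie between $\tM_L$ and its $r$-neighborhood. The threshold $\delta_r$ is defined through a Mather measure of full support, so it is not known in advance. The case $r\to0$ is left open. In \cite[Remark 6.9]{CM} it is suggested that the regime $\eps\ll\delta$, together with a lower density bound on that measure, should lead to limits between the Mather and the Ma\~n\'e set.

We ask whether a single sequence of discrete problems converges to $\tM_L$ for every $L$, and we answer this question in every dimension. Let $\cS_n$ be the set above with the parameters
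\begin{equation}\label{eq:explicit}
h_n=\frac1n,\quad \tau_n=n^{-2/3},\quad \eps_n=n^{-1/2},\quad
\delta_n=\frac1{\log n},\quad r_n=\delta_n^{1/(d+1)} .
\end{equation}
This is one choice in a wide range. For every Tonelli Lagrangian we prove (Theorem \ref{thm:sandwich})
\[
\tM_L\subset\liminf_{n\to\infty}\cS_n\subset\limsup_{n\to\infty}\cS_n\subset\tA_L .
\]
No density bound or uniqueness assumption is needed, and the upper bound is the Aubry set rather than the Ma\~n\'e set. We then show (Theorems \ref{thm:sandwich} and \ref{thm:lowdim}) that
\[
d_H\bigl(\cS_n,\tM_L\bigr)\longrightarrow0
\]
in each of the following cases: $\tM_L=\tA_L$; $d=1$; $d=2$ and $\tM_L$ contains no equilibrium. In the last two cases the Aubry set may be strictly larger than the Mather set, and the logarithmic threshold is what separates them.

These restrictions on the dimension cannot be removed by changing the algorithm. Consider any method whose $n$-th output uses exact data of $L$ above finitely many, adaptively chosen, points of $\T^d$, or depends continuously on $L$. If $d\ge2$, it fails to converge to the Mather set for some real-analytic Lagrangian, and also for some smooth mechanical one (Theorem \ref{thm:impossible}). If $d\ge3$, it fails even among Lagrangians without minimizing equilibria.

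Two successive limits, on the other hand, are always enough. With $h_n,\tau_n,\eps_n$ as in \eqref{eq:explicit}, every Tonelli Lagrangian satisfies (Theorem \ref{thm:two})
\[
\lim_{r\to0}\limsup_{n\to\infty}d_H\bigl(\cS^{\eps_n,r,r^{d+1}}_{h_n,\tau_n},\tM_L\bigr)=0,
\qquad
\lim_{r\to0}\limsup_{n\to\infty}d_H\bigl(\cS^{\eps_n,r,\eps_n/r}_{h_n,\tau_n},\tA_L\bigr)=0 .
\]
The least number of limits needed to compute the Mather set is therefore one for $d=1$ and two for $d\ge2$. The tolerance in \eqref{eq:explicit} rests on the estimate
\[
\bigl|\bar L(h,\tau)+\alpha(H)\bigr|\le C\Bigl(\tau+\frac{h^2}{\tau^2}\Bigr)
\]
for the discrete critical value (Theorem \ref{thm:critical}). It improves the bound $C(\tau+h/\tau)$ of \cite[Theorem 3.3]{CM}, and both of its terms are optimal.

Counting limits is the point of view of the solvability complexity index \cite{Hansen}. Adversarial constructions of dynamical systems are used in this way for Koopman operators in \cite{CMS}, and the computability of maximizing measures is studied in \cite{GH}. Our analytic examples combine the flows of Stepanoff \cite{Stepanoff,Oxtoby} with the Lagrangians that Ma\~n\'e associated with vector fields \cite{Mane}. The positive results use Bernard's $C^{1,1}$ subsolutions \cite{Bernard}.

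Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:critical} contains the estimates on discrete measures. Sections \ref{sec:vanishing} and \ref{sec:lowdim} prove the convergence results, in any dimension and in dimensions one and two. Section \ref{sec:impossible} proves the impossibility result. A lemma on flows on $\T^2$ is proved in the appendix.

\section{Preliminaries on the Mather Set and on the Scheme}\label{sec:prelim}

Let $H\in C^2(\T^d\times\R^d)$ be superlinear in $p$ with $D^2_{pp}H>0$. Let $L\in C^2$ be its Lagrangian and $\alpha=\alpha(H)$ its critical value. The phase space $X:=\T^d\times\R^d$ carries the Euclidean product distance $d_X$. We write $A_r$ for the open $r$-neighborhood of a set $A$, and $a_n\ll b_n$ if $a_n/b_n\to0$. The set $\liminf A_n$ consists of the limits of sequences $z_n\in A_n$, and $\limsup A_n$ of the limits along subsequences. If the $A_n$ lie in a fixed compact set and both limits equal $A\neq\emptyset$, then the Hausdorff distance $d_H(A_n,A)$ tends to zero. Constants $C$ do not depend on the discretization parameters.

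A probability measure $\mu$ on $X$ with finite first moment is \emph{closed} if $\int v\cdot D\varphi(x)\,d\mu=0$ for all $\varphi\in C^1(\T^d)$. The least action $\int L\,d\mu$ of a closed measure is $-\alpha$, and the minimizers are the \emph{Mather measures}. They are invariant under the Euler--Lagrange flow \cite{Fathi,Sorrentino}. The closure of the union of their supports is $\tM_L$. A countable convex combination gives a Mather measure $\mu_*$ whose support is all of $\tM_L$. A point $(x,0)\in\tM_L$ is called a \emph{minimizing equilibrium}.

We denote by $\mathcal M_L$ and $\mathcal A_L$ the projections of $\tM_L$ and $\tA_L$ on $\T^d$. We use the following description of the Aubry set \cite[Theorem B]{Bernard}.
\begin{itemize}
\item[(B1)] If $w\in C^1(\T^d)$ and $H(x,Dw)\le\alpha$ on $\T^d$, then equality holds on $\mathcal A_L$.
\item[(B2)] There is $u\in C^{1,1}(\T^d)$ with $H(x,Du)\le\alpha$, the inequality being strict outside $\mathcal A_L$. The set $\tA_L$ is nonempty, compact and invariant. It is the graph over $\mathcal A_L$ of the Lipschitz field $b(x):=D_pH(x,Du(x))$.
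\end{itemize}
Fix such a $u$, let $\psi^t$ be the flow of $b$, and set $K:=1+\Lip(b)$ and
\[
G(x,v):=L(x,v)+\alpha-Du(x)\cdot v .
\]
The function $G$ is continuous and superlinear. The convex function $G(x,\cdot)$ has its minimum $\alpha-H(x,Du(x))$ at $b(x)$, and its Hessian is uniformly positive definite for $|v-b(x)|\le1$. Hence
\begin{equation}\label{eq:G}
G\ge0,\qquad \{G=0\}=\tA_L,\qquad |v-b(x)|\le C\bigl(\sqrt{G}+G\bigr).
\end{equation}

Let $a$ be a Lipschitz vector field on $\T^d$ and $m$ a probability measure invariant under its flow. We call the image of $m$ under $x\mapsto(x,a(x))$ a \emph{graph measure} of $a$. Graph measures are closed, and closed measures satisfy $\int G\,d\mu=\int L\,d\mu+\alpha$. Therefore
\begin{equation}\label{eq:mathergraph}
\text{the Mather measures are the graph measures of $b$ with }m(\mathcal A_L)=1 .
\end{equation}
In particular, a minimizing equilibrium exists if and only if $\min_xL(x,0)=-\alpha$.

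\begin{remark}\label{rem:model}
All our examples are Tonelli Lagrangians of the form
\[
L(x,v)=\tfrac12|v-a(x)|^2+W(x)+Dw(x)\cdot v ,
\]
where $a$ is Lipschitz, $w\in C^1(\T^d)$, $W\ge0$, and $\{W=0\}$ carries an invariant probability measure of $a$. The last term integrates to zero against closed measures. Thus $\alpha=0$, and the Mather measures are the graph measures of $a$ with $m(\{W=0\})=1$.
\end{remark}

We now recall the scheme of \cite{CM}. Throughout, $0<h\le\tau\le1$, $1/h$ is an integer, and $\mathcal G_h:=h\Z^d/\Z^d$. We identify a winding-labeled transition with its initial point and its velocity. Then $\cH_{h,\tau}$ is the set of probability measures $\mu$ on $\mathcal G_h\times(h/\tau)\Z^d\subset X$ such that
\begin{equation}\label{eq:hol}
\int\bigl(\varphi(x+\tau v)-\varphi(x)\bigr)\,d\mu=0\qquad\text{for all }\varphi:\T^d\to\R .
\end{equation}
By \cite[Proposition 4.4]{CM}, the critical value of the fully discrete Lax--Oleinik operator is
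\[
\bar L(h,\tau)=\min_{\mu\in\cH_{h,\tau}}\int L\,d\mu .
\]
Let $\cH^\eps_{h,\tau}$ consist of the $\mu\in\cH_{h,\tau}$ with $\int L\,d\mu\le\bar L(h,\tau)+\eps$. Fix a nonincreasing Lipschitz function $\kappa$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The local mass $m_{\mu,r}(z):=\int\kappa(d_X(z,\cdot)/r)\,d\mu$ lies between $\mu(B_{r/2}(z))$ and $\mu(B_r(z))$. The mass-threshold approximation is
\[
\cS^{\eps,r,\delta}_{h,\tau}:=\Bigl\{z\in X:\ \sup_{\mu\in\cH^\eps_{h,\tau}}m_{\mu,r}(z)\ge\delta\Bigr\}.
\]

\section{Holonomic Measures and the Critical Value}\label{sec:critical}

This section compares discrete holonomic measures with graph measures. We set
\[
E_{h,\tau}:=\tau+\frac{h^2}{\tau^2},\qquad J(\mu):=\int v\cdot D_xL(x,v)\,d\mu .
\]

\begin{lemma}\label{lem:gap}
Every $\mu\in\cH_{h,\tau}$ with finite action satisfies
\[
\int G\,d\mu\le2\Bigl(\int L\,d\mu+\alpha\Bigr)+C\tau .
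\]
\end{lemma}

\begin{proof}
By superlinearity, $|v|$ and $G$ are $\mu$-integrable. Since $u\in C^{1,1}$,
\[
\Bigl|\frac{u(x+\tau v)-u(x)}\tau-Du(x)\cdot v\Bigr|\le C_0\min\{\tau|v|^2,|v|\}.
\]
Choose $R$ such that $G\ge2C_0|v|$ for $|v|\ge R$. The right-hand side is then at most $C_0R^2\tau+G/2$ on all of $X$. Using \eqref{eq:hol} with $\varphi=u$, we get
\[
\int G\,d\mu=\int L\,d\mu+\alpha-\int Du\cdot v\,d\mu
\le\int L\,d\mu+\alpha+C_0R^2\tau+\frac12\int G\,d\mu . \qedhere
\]
\end{proof}

The next lemma refines \cite[Lemma 6.5]{CM}. We replace the nearest-point projection used there by an unbiased random rounding, a standard device in Markov chain approximations \cite{KD}.

\begin{lemma}\label{lem:recovery}
Let $\mu$ be a graph measure of a Lipschitz field $a$. There is $\nu\in\cH_{h,\tau}$ such that
\begin{gather}
\int L\,d\nu\le\int L\,d\mu-\frac\tau2J(\mu)+C_a\Bigl(\tau^2+\frac{h^2}{\tau^2}\Bigr),\label{eq:recaction}\\
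m_{\nu,r}(z)\ge\mu(B_{r/4}(z))\qquad\text{for all }z\in X,\ r\ge C_a(\tau+h/\tau).\label{eq:recmass}
\end{gather}
The constant $C_a$ depends only on $L$ and on upper bounds for $\|a\|_\infty$ and $\Lip(a)$.
\end{lemma}

\begin{proof}
Let $\psi_a^t$ be the flow of $a$, lifted to $\R^d$, and let $m$ be the projection of $\mu$. For $\xi\in[0,1)^d$ put $q_\xi(x):=h\lfloor x/h+\xi\rfloor$, componentwise. This map commutes with integer translations, $|q_\xi(x)-x|\le\sqrt d\,h$, and $\int q_\xi(x)\,d\xi=x$. Let $\nu$ be the image of $m\otimes d\xi$ under
\[
Z(x,\xi):=\Bigl(q_\xi(x),\ \frac{q_\xi(\psi_a^\tau x)-q_\xi(x)}{\tau}\Bigr).
\]
For each $\xi$, the functions $\varphi\circ q_\xi\circ\psi^\tau_a$ and $\varphi\circ q_\xi$ have the same $m$-integral. Hence $\nu\in\cH_{h,\tau}$.

The mean of $Z(x,\cdot)$ is $(x,\bar a(x))$, where $\bar a(x):=\tau^{-1}\int_0^\tau a(\psi_a^sx)\,ds$, and $Z$ differs from its mean by at most $3\sqrt d\,h/\tau$. Since $\bar a=a+O(\tau)$, the distance from $Z(x,\xi)$ to $(x,a(x))$ is $O(\tau+h/\tau)$. This proves \eqref{eq:recmass}.

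In the Taylor expansion of $L$ at the mean, the linear term integrates to zero. Together with Jensen's inequality in $v$, this gives
\[
\int L(Z(x,\xi))\,d\xi\le L(x,\bar a(x))+C\frac{h^2}{\tau^2}
\le\frac1\tau\int_0^\tau L\bigl(x,a(\psi^s_ax)\bigr)\,ds+C\frac{h^2}{\tau^2}.
\]
For $0\le s\le\tau$ we have
\[
L\bigl(x,a(\psi_a^sx)\bigr)=L\bigl(\psi_a^sx,a(\psi_a^sx)\bigr)-s\,a(x)\cdot D_xL(x,a(x))+O(\tau^2).
\]
Integration against the invariant measure $m$ yields \eqref{eq:recaction}.
\end{proof}

\begin{theorem}\label{thm:critical}
For all $0<h\le\tau\le1$,
\begin{equation}\label{eq:critical}
-C\tau\le\bar L(h,\tau)+\alpha\le C\Bigl(\tau+\frac{h^2}{\tau^2}\Bigr).
\end{equation}
Moreover, let $J^*$ be the maximum of $J$ over the Mather measures. If $\tau_n\to0$ and $h_n^2\ll\tau_n^3$, then
$\bar L(h_n,\tau_n)+\alpha=-\frac12J^*\tau_n+o(\tau_n)$.
\end{theorem}

\begin{proof}
The lower bound in \eqref{eq:critical} follows from Lemma \ref{lem:gap} and $G\ge0$. The upper bound follows from \eqref{eq:mathergraph} and \eqref{eq:recaction}.

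Let $\mu_n$ minimize the action in $\cH_{h_n,\tau_n}$. These measures are carried by a fixed compact set, and their accumulation points are Mather measures \cite[Remark 4.5 and Proposition 5.1]{CM}. Thus $\limsup J(\mu_n)\le J^*$. As in \cite{CMsemi}, average the images of $\mu_n$ under $(x,v)\mapsto(x+sv,v)$ over $s\in[0,\tau_n]$. The result is closed by \eqref{eq:hol}, so its action is at least $-\alpha$. This action equals $\bar L(h_n,\tau_n)+\frac{\tau_n}2J(\mu_n)+O(\tau_n^2)$. Using also \eqref{eq:recaction} for a maximizer of $J$, we find
\[
-\tfrac12J(\mu_n)-C\tau_n\le\frac{\bar L(h_n,\tau_n)+\alpha}{\tau_n}
\le-\tfrac12J^*+C\Bigl(\tau_n+\frac{h_n^2}{\tau_n^3}\Bigr).\qedhere
\]
\end{proof}

\begin{remark}
Neither $\tau$ nor $h^2/\tau^2$ can be improved in the resulting bound on $|\bar L+\alpha|$. If $L=\frac12|v-e_1|^2$ and $\tau/h\in\mathbb N+\frac12$, all discrete velocities are at distance at least $h/(2\tau)$ from $e_1$. Hence $\bar L+\alpha\ge h^2/(8\tau^2)$. If $d=1$ and $L=\frac12(v-2-\cos2\pi x)^2+v\sin2\pi x$, Remark \ref{rem:model} gives $J^*=\pi\sqrt3\ne0$.
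\end{remark}

Almost-minimizing measures concentrate near $\tA_L$. They are also almost invariant under $\psi^t$, up to times of order $\log(1/\eps)$.

\begin{lemma}\label{lem:almost}
Let $E_{h,\tau}\le\eps\le1$ and $\mu\in\cH^\eps_{h,\tau}$. For every Lipschitz $f:\T^d\to\R$ and $t\ge0$,
\begin{equation}\label{eq:almost}
\int G\,d\mu\le C\eps,\qquad
\Bigl|\int\bigl(f(\psi^tx)-f(x)\bigr)\,d\mu\Bigr|\le C\Lip(f)\,e^{Kt}\sqrt\eps .
\end{equation}
Moreover, for all $r,\delta>0$,
\begin{equation}\label{eq:outer}
\cS^{\eps,r,\delta}_{h,\tau}\subset\bigl(\{G\le2C\eps/\delta\}\bigr)_r .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:gap} and \eqref{eq:critical}. If $G>2C\eps/\delta$ on $B_r(z)$, it gives $\mu(B_r(z))\le\delta/2$ for all $\mu\in\cH^\eps_{h,\tau}$. This proves \eqref{eq:outer}.

By \eqref{eq:G}, we also have $\int|v-b(x)|\,d\mu\le C\sqrt\eps$. The distance from $x+\tau v$ to $\psi^\tau x$ is at most $\tau|v-b(x)|+C\tau^2$, and $\tau\le\sqrt\eps$. Hence \eqref{eq:hol} gives, for every Lipschitz $\varphi$,
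\[
\Bigl|\int\bigl(\varphi(\psi^\tau x)-\varphi(x)\bigr)\,d\mu\Bigr|\le C\Lip(\varphi)\,\tau\sqrt\eps .
\]
Write $t=s+k\tau$ with $0\le s<\tau$. Apply this inequality to $\varphi=f\circ\psi^{s+j\tau}$ for $0\le j<k$, and sum. Since $\Lip(\psi^{\sigma})\le e^{K\sigma}$ and $\sum_{j<k}\tau e^{K(s+j\tau)}\le e^{Kt}$, the sum is at most $C\Lip(f)e^{Kt}\sqrt\eps$. The remaining term satisfies $|f\circ\psi^s-f|\le C\Lip(f)\tau$.
\end{proof}

\section{Mass-Threshold Approximations with Vanishing Radius}\label{sec:vanishing}

We begin with the inclusion of the Mather set. A given point of $\tM_L$ may have very little mass around it. It is enough, however, that a nearby point has mass of order $r^d$, and the graph property guarantees this.

\begin{proposition}\label{prop:inner}
There is $C_1>0$ and, for every $\rho>0$, there is $c_\rho>0$ such that
\[
\tM_L\subset\bigl(\cS^{\eps,r,\delta}_{h,\tau}\bigr)_\rho
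\]
whenever $\eps\ge C_1E_{h,\tau}$, $\ C_1(\tau+h/\tau)\le r\le1$ and $\delta\le c_\rho r^d$.
\end{proposition}

\begin{proof}
Let $\nu$ be given by Lemma \ref{lem:recovery} for $\mu_*$. If $C_1$ is large, then $\nu\in\cH^\eps_{h,\tau}$ by \eqref{eq:recaction} and \eqref{eq:critical}, and \eqref{eq:recmass} applies.

The function $z\mapsto\mu_*(B_\rho(z))$ is lower semicontinuous and positive on $\tM_L$, so it has a minimum $\beta_\rho>0$ there. Fix $z\in\tM_L$ and take a maximal $r/4$-separated subset of $\tM_L\cap B_\rho(z)$. It lies on the graph of $b$, so its projection is $r/(4K)$-separated. It therefore has at most $Cr^{-d}$ points. The balls of radius $r/4$ around these points cover $\tM_L\cap B_\rho(z)$. Thus one of the points, say $z'$, satisfies
\[
m_{\nu,r}(z')\ge\mu_*(B_{r/4}(z'))\ge\beta_\rho r^d/C .
\]
With $c_\rho:=\beta_\rho/C$ we get $z'\in\cS^{\eps,r,\delta}_{h,\tau}\cap B_\rho(z)$.
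\end{proof}

\subsection{A single limit}

We consider parameters such that
\begin{gather}
\tau_n+h_n^2/\tau_n^2\ll\eps_n\ll1,\label{eq:P1}\\
\eps_n\ll\delta_n\ll r_n^d\ll1,\qquad h_n/\tau_n\ll r_n,\label{eq:P2}
\end{gather}
and we write $\cS_n:=\cS^{\eps_n,r_n,\delta_n}_{h_n,\tau_n}$. These conditions do not involve $L$. They hold for \eqref{eq:explicit}, and also if $\delta_n$ is replaced there by $n^{-1/4}$.

\begin{theorem}\label{thm:sandwich}
Assume \eqref{eq:P1} and \eqref{eq:P2}. For every Tonelli Lagrangian, the sets $\cS_n$ lie in a fixed compact set for large $n$, and
\[
\tM_L\subset\liminf_{n\to\infty}\cS_n\subset\limsup_{n\to\infty}\cS_n\subset\tA_L .
\]
In particular, $d_H(\cS_n,\tM_L)\to0$ if $\tM_L=\tA_L$.
\end{theorem}

\begin{proof}
For each $\rho>0$, Proposition \ref{prop:inner} applies for all large $n$. This gives the first inclusion. The sublevel sets of $G$ are compact and decrease to $\tA_L$. Since $\eps_n/\delta_n\to0$ and $r_n\to0$, the other claims follow from \eqref{eq:outer}.
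\end{proof}

\subsection{Two successive limits}

When the mesh is refined before the radius, each of the two bounds in Theorem \ref{thm:sandwich} is attained by an explicit threshold.

\begin{theorem}\label{thm:two}
Assume \eqref{eq:P1}. For every Tonelli Lagrangian,
\begin{align}
\lim_{r\to0}\limsup_{n\to\infty}d_H\bigl(\cS^{\eps_n,r,r^{d+1}}_{h_n,\tau_n},\tM_L\bigr)&=0,\label{eq:twoM}\\
\lim_{r\to0}\limsup_{n\to\infty}d_H\bigl(\cS^{\eps_n,r,\eps_n/r}_{h_n,\tau_n},\tA_L\bigr)&=0.\label{eq:twoA}
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1: the Mather set.} Let $\rho>0$ and $r\le\min\{1,c_\rho\}$. By Proposition \ref{prop:inner}, $\tM_L$ lies in the $\rho$-neighborhood of the set in \eqref{eq:twoM} for large $n$. It remains to see that this set lies in $(\tM_L)_{2r}$ for large $n$; compare \cite[Proposition 6.4]{CM}.

If not, along a subsequence there are $\mu_n\in\cH^{\eps_n}_{h_n,\tau_n}$ giving mass at least $r^{d+1}/2$ to the closed set $X\setminus(\tM_L)_r$. By \eqref{eq:almost} they are tight, and any accumulation point is carried by $\tA_L$ and has a $\psi^t$-invariant projection. By \eqref{eq:mathergraph} it is a Mather measure. It gives positive mass to $X\setminus(\tM_L)_r$, which is absurd.

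\emph{Step 2: a closed measure near a point of the Aubry set.} By \eqref{eq:outer}, the set in \eqref{eq:twoA} lies in $(\{G\le2Cr\})_r$ for large $n$, and this neighborhood shrinks to $\tA_L$ as $r\to0$. Since $\tA_L$ is compact, it suffices to fix $r$ and $z=(x,b(x))\in\tA_L$, and to show that $z$ belongs to the set in \eqref{eq:twoA} for large $n$.

Let $\gamma>0$ be the infimum of $G(y,v)$ over $|v-b(y)|\ge r/8$, and put $\lambda:=\max\{4/r,2/\gamma\}$. Take a smooth $f:\T^d\to[0,1]$ supported in $B_{r/(8K)}(x)$, with $f(x)>0$. The critical value $\alpha'$ of $H+f/\lambda$ exceeds $\alpha$. Otherwise a $C^1$ critical subsolution for $H+f/\lambda$ would contradict (B1) at $x$.

Let $\mu'$ be a Mather measure of $L-f/\lambda$, and set $M:=\int f\,d\mu'$. By \eqref{eq:mathergraph} for that Lagrangian, $\mu'$ is a graph measure of a Lipschitz field. Moreover,
\[
0\le\int G\,d\mu'=\int L\,d\mu'+\alpha=\frac M\lambda+\alpha-\alpha'<\frac M\lambda .
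\]
In particular $M>0$. A point $(y,v)$ with $f(y)>0$ and $|v-b(y)|<r/8$ lies in $B_{r/4}(z)$. Hence
\[
\mu'(B_{r/4}(z))\ge M-\frac{M}{\lambda\gamma}\ge\frac M2 .
\]

\emph{Step 3: discretization.} Let $\nu_n'$ and $\nu_n^*$ be given by Lemma \ref{lem:recovery} for $\mu'$ and $\mu_*$. For large $n$ set
\[
\theta_n:=\frac{2\eps_n}{rM}\le1,\qquad\nu_n:=\theta_n\nu_n'+(1-\theta_n)\nu_n^* .
\]
Then $m_{\nu_n,r}(z)\ge\theta_nM/2=\eps_n/r$ for large $n$. By \eqref{eq:recaction} and \eqref{eq:critical},
\[
\int L\,d\nu_n-\bar L(h_n,\tau_n)\le\frac{\theta_nM}\lambda+O(E_{h_n,\tau_n})\le\frac{\eps_n}2+o(\eps_n).
\]
Thus $\nu_n\in\cH^{\eps_n}_{h_n,\tau_n}$ for large $n$, as required.
\end{proof}

\begin{remark}
The lower bounds on the local mass use only measures with bounded velocities, and the upper bounds hold for every measure of action at most $-\alpha+C\eps_n$. The results of this section and the next therefore remain true if the scheme is restricted to $|v|\le V_n$, for any $V_n\to\infty$. Membership in $\cS_n$ is then decided by finite linear programs.
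\end{remark}

\section{Convergence in Dimensions One and Two}\label{sec:lowdim}

To discard the points of $\tA_L\setminus\tM_L$, we strengthen the separation between $\eps_n$ and $\delta_n$. We assume
\begin{equation}\label{eq:P3}
r_n\ll\delta_n\log(1/\eps_n),\qquad r_n\ge\eps_n^{1/5}\quad\text{for large }n .
\end{equation}
The parameters \eqref{eq:explicit} satisfy this. If $d=1$, one may also take $r_n=n^{-1/10}$ and $\delta_n=r_n/\sqrt{\log n}$ there. Recall that $x\in\T^d$ is \emph{wandering} if there are a neighborhood $U$ of $x$ and $t_0>0$ such that $\psi^t(U)\cap U=\emptyset$ for all $t\ge t_0$.

\begin{proposition}\label{prop:wandering}
Assume \eqref{eq:P1}, \eqref{eq:P2} and \eqref{eq:P3}, with $d$ arbitrary. If $(x,v)\in\limsup\cS_n$, then $x$ is not wandering.
\end{proposition}

\begin{proof}
Suppose that $x$ is wandering, with $U$ and $t_0$ as above. Then $b(x)\ne0$. Choose $\rho<1/4$ such that $B_{2\rho}(x)\subset U$ and $b(y)\cdot b(x)\ge|b(x)|^2/2$ for $y\in B_{2\rho}(x)$.

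We claim that every orbit spends a total time at most $Cr$ in any ball $B\subset B_\rho(x)$ of radius $2r$. Its visits to $B$ occur in a time window of length $t_0$. Divide this window into a fixed number of intervals of length at most $\rho/\|b\|_\infty$. During an interval containing a visit, the orbit stays in $B_{2\rho}(x)$. There its coordinate along $b(x)$ increases with speed at least $|b(x)|/2$, so it spends at most $8r/|b(x)|$ in $B$. The claim follows.

Let $z_n=(x_n,v_n)\in\cS_n$ with $x_n\to x$, along a subsequence. Let $f_n:\T^d\to[0,1]$ equal $1$ on $B_{r_n}(x_n)$, vanish outside $B_{2r_n}(x_n)$, and satisfy $\Lip(f_n)\le1/r_n$. For $n$ large, $T>0$ and $\mu\in\cH^{\eps_n}_{h_n,\tau_n}$, the claim and \eqref{eq:almost} give
\[
m_{\mu,r_n}(z_n)\le\int f_n\,d\mu
\le\int\frac1T\int_0^Tf_n\circ\psi^t\,dt\,d\mu+\frac{Ce^{KT}\sqrt{\eps_n}}{r_n}
\le\frac{Cr_n}T+\frac{Ce^{KT}\sqrt{\eps_n}}{r_n}.
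\]
Take $T=\log(1/\eps_n)/(20K)$. Since $r_n^2\ge\eps_n^{2/5}$, the last term is at most $Cr_n\eps_n^{1/20}$. Taking the supremum over $\mu$, we obtain $\delta_n\le Cr_n/\log(1/\eps_n)$. This contradicts \eqref{eq:P3}.
\end{proof}

\begin{theorem}\label{thm:lowdim}
Assume \eqref{eq:P1}, \eqref{eq:P2} and \eqref{eq:P3}. Let $d=1$, or let $d=2$ and suppose that $L$ has no minimizing equilibrium. Then $d_H(\cS_n,\tM_L)\to0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:sandwich} and Proposition \ref{prop:wandering}, it is enough to show that a nonwandering point $x\in\mathcal A_L$ belongs to $\mathcal M_L$. A minimal set of $\psi^t$ is the support of an invariant measure. Hence, by \eqref{eq:mathergraph}, every minimal set contained in $\mathcal A_L$ is contained in $\mathcal M_L$.

If $d=1$, a nonwandering point is a rest point or is periodic, and we are done. If $d=2$, choose a minimal set $\Lambda$ in the $\omega$-limit set $\omega(x)\subset\mathcal A_L$. Then $\Lambda\subset\mathcal M_L$, and $\Lambda$ is not a rest point, by assumption. Lemma \ref{lem:planar} gives $x\in\Lambda$.
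\end{proof}

\begin{remark}
The order $r_n/\log(1/\eps_n)$ of the threshold in \eqref{eq:P3} is sharp. Consider the pendulum at the edge of the flat of its $\alpha$-function, as in \cite[Appendix A]{Bernard}:
\[
L=\tfrac12v^2+\tfrac12\sin^2\pi x-\tfrac2\pi v=\tfrac12(v-a)^2+\bigl(a-\tfrac2\pi\bigr)v,\qquad a(x)=|\sin\pi x| .
\]
By Remark \ref{rem:model}, $\tM_L=\{(0,0)\}$. The graph measure of $a+\sqrt{\eps_n}$ has action $\eps_n/2$, and its projection has density proportional to $(a+\sqrt{\eps_n})^{-1}$. It therefore gives mass at least $cr_n/\log(1/\eps_n)$ to the ball of radius $r_n/4$ around $z_n=(\frac12,1+\sqrt{\eps_n})$, with $c>0$. If \eqref{eq:P1} and \eqref{eq:P2} hold but $\delta_n\log(1/\eps_n)\ll r_n$, Lemma \ref{lem:recovery} shows that $z_n\in\cS_n$ for large $n$. So $\cS_n$ does not converge to $\tM_L$.
\end{remark}

\begin{remark}
Let $L_c=\frac12|v|^2-c\cdot v+V(x)$ on $\T^2$, with $\min V=0$. Let $F$ be the compact convex set of classes $c$ whose critical value is zero. Under \eqref{eq:P1}, \eqref{eq:P2} and \eqref{eq:P3}, the sets $\cS_n$ converge to $\tM_{L_c}$ for every $c\notin\partial F$. For $c\notin F$ there is no minimizing equilibrium. If $c$ is interior to $F$, write $c=\theta c'$ with $c'\in F$ and $0<\theta<1$. A $C^1$ critical subsolution $w$ for $c'$ satisfies $\frac12|c+\theta Dw|^2\le\theta^2V$. Then (B1) gives $\mathcal A_{L_c}\subset\{V=0\}\subset\mathcal M_{L_c}$, and Theorem \ref{thm:sandwich} applies.
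\end{remark}

\section{Failure of Single-Limit Approximations}\label{sec:impossible}

We now show that no other scheme removes the restrictions of Theorem \ref{thm:lowdim}. Let $\mathcal F$ be a class of $C^\infty$ Tonelli Lagrangians. Given $L\in\mathcal F$, a finite set $F\subset\T^d$ and an integer $k\ge1$, let $\mathcal U(L,F,k)$ be the set of $L'\in\mathcal F$ such that all derivatives of $L'-L$ of order $0,\dots,k$ vanish on $F\times\R^d$ and are bounded by $1/k$ on $\T^d\times B_k(0)$.

\begin{definition}\label{def:method}
A \emph{method} on $\mathcal F$ is a sequence of maps $\Gamma_n$ from $\mathcal F$ to the subsets of $X$ with the following property. For all $n$, $L\in\mathcal F$ and $\eta>0$ there are $F$ and $k$ such that
\[
\Gamma_n(L)\subset\bigl(\Gamma_n(L')\bigr)_\eta\qquad\text{for all }L'\in\mathcal U(L,F,k).
\]
\end{definition}

This covers every deterministic algorithm that reads $L$ and finitely many of its derivatives above finitely many points of $\T^d$. The points may be chosen adaptively, the data may be exact, and the computing power is unrestricted. In particular it covers the sets $\cS_n$, even with parameters chosen from such data. Taking $F=\emptyset$, it also covers all maps that are continuous from the $C^\infty_{\rm loc}$ topology to the Hausdorff distance.

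\begin{theorem}\label{thm:impossible}
Let $d\ge2$, and let $\mathcal F$ be one of the following classes:
\begin{itemize}
\item[(a)] the Lagrangians $\frac12|v-a(x)|^2$, with $a$ a real-analytic vector field;
\item[(b)] the Lagrangians $\frac12|v|^2-c\cdot v+V(x)$, with $c\in\R^d$ and $V\in C^\infty(\T^d)$.
\end{itemize}
Let $(\Gamma_n)$ be a method such that $\tM_L\subset\liminf\Gamma_n(L)$ for all $L\in\mathcal F$. Then there is $L\in\mathcal F$ with $\limsup\Gamma_n(L)\not\subset\tM_L$. In case \textup{(a)}, $L$ can be chosen so that
\[
\mathcal M_L=\{x_1=x_2=0\},\qquad\mathcal A_L=\T^d,\qquad\tA_L\subset\limsup_{n\to\infty}\Gamma_n(L).
\]
If $d\ge3$, the same holds when $\mathcal F$ is restricted to Lagrangians without minimizing equilibria.
\end{theorem}

\begin{proof}
\emph{Step 1: the inductive scheme.} We shall construct $L_1,L_2,\dots\in\mathcal F$. Once $L_j$ is known, the assumption and the compactness of $\tM_{L_j}$ give $n_j>n_{j-1}$ with $\tM_{L_j}\subset(\Gamma_{n_j}(L_j))_{1/j}$. Definition \ref{def:method} then gives $F_j\supset F_{j-1}$ and $k_j>k_{j-1}$ such that
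\begin{equation}\label{eq:trap}
\tM_{L_j}\subset\bigl(\Gamma_{n_j}(L)\bigr)_{2/j}\qquad\text{for all }L\in\mathcal U_j:=\mathcal U(L_j,F_j,k_j).
\end{equation}
The $L_j$ will have large Mather sets and will converge to some $L\in\bigcap_j\mathcal U_j$ with a small one. If $d\ge3$, all these Mather sets lie in $\{v_3=1\}$, which proves the last assertion. We put
\[
\phi(x):=\sin^2\pi x_1+\sin^2\pi x_2 .
\]

\emph{Step 2: Stepanoff flows.} Let $g:\T\to\R$ be real-analytic with mean $\bar g$. Consider the planar field $Y:=(1,g(x_1))$, and set
\[
a_g:=(\phi Y,1,\dots,1),\qquad L_g:=\tfrac12|v-a_g(x)|^2 .
\]
The area-preserving map $(x_1,x_2)\mapsto\bigl(x_1,x_2-\int_0^{x_1}(g-\bar g)\bigr)$ conjugates $Y$ to the constant field $(1,\bar g)$. An invariant measure of $a_g$ projects to an invariant measure of $\phi Y$ on $\T^2$. Conversely, the product of such a measure with Lebesgue measure on $\T^{d-2}$ is invariant under $a_g$. We can now apply Remark \ref{rem:model}.

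If $\bar g$ is rational, all orbits of $Y$ are closed. Those which avoid the origin are periodic orbits of $\phi Y$, and they are dense. So $\tM_{L_g}$ is the whole graph of $a_g$.

If $\bar g$ is irrational, let $m$ be an invariant probability measure of $\phi Y$. Then $\int Y\cdot Df\,\phi\,dm=0$ for all smooth $f$, so $\phi m$ is invariant under $Y$. By unique ergodicity, $\phi m$ is a multiple of Lebesgue measure. The multiple is zero, because $1/\phi$ is not integrable on $\T^2$. Hence $m$ is the Dirac mass at the origin, and $\mathcal M_{L_g}=\{x_1=x_2=0\}$.

In both cases $\tA_{L_g}$ is the whole graph of $a_g$. Indeed, the function $u$ of (B2) satisfies $\frac12|Du|^2+a_g\cdot Du\le0$. Integrate in $x_3,\dots,x_d$, divide by $\phi$, and integrate in $x_1,x_2$. Since $Y$ is divergence free, we get $\int|Du|^2/\phi\le0$. So $u$ is constant, and the inequality in (B2) is nowhere strict.

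\emph{Step 3: case \textup{(a)}.} Let $\|g\|$ be the supremum of $|g|$ on the complex strip $|\operatorname{Im}s|<1$. By Cauchy's estimates it controls every derivative of $g$ on $\R$. Start from $g_1=0$. Suppose that $g_j$ is a real trigonometric polynomial with rational mean $p_j/q_j$, where $q_j\ge1$. Put $L_j:=L_{g_j}$ and apply Step 1.

Choose $0<\sigma_j\le\sigma_{j-1}/2$, where $\sigma_0=1$, with $2\sigma_j<1/(jq_j)$. Take it so small that $L_g\in\mathcal U_j$ whenever $\|g-g_j\|\le2\sigma_j$ and the derivatives of $g-g_j$ of order at most $k_j$ vanish at $y_1$ for all $y\in F_j$. The trigonometric polynomial
\[
P_j(s):=\prod_{y\in F_j}\sin^{2k_j}\pi(s-y_1)
\]
has this vanishing property, and its mean is positive. Set $g_{j+1}:=g_j+t_jP_j$, where $t_j>0$ is such that $\|t_jP_j\|\le\sigma_j$ and $g_{j+1}$ has rational mean.

The limit $g$ is real-analytic and $\|g-g_j\|\le2\sigma_j$. Since $F_j$ and $k_j$ increase, $L_g\in\mathcal U_j$ for every $j$. Moreover $0<\bar g-p_j/q_j<1/(jq_j)$ for every $j$, so $\bar g$ is irrational. The sets $\tM_{L_j}$ are the graphs of $a_{g_j}$, and they converge to the graph of $a_g$. By \eqref{eq:trap} and Step 2, $L_g$ has all the required properties.

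\emph{Step 4: case \textup{(b)}.} Let $\beta:\T\to[0,1]$ be smooth, equal to $1$ only at $0$, with critical points $s_i\ne0$ tending to $0$. For instance, let $\beta(s)=1-e^{-1/s^2}(2+\sin(s^{-3}))$ near $0$. Put
\[
w(x):=-\frac{\beta(x_2)\sin2\pi x_1}{2\pi},\qquad c:=(1,0,1,\dots,1),\qquad a:=c+Dw .
\]
For a smooth $W=W(x_1,x_2)\ge0$ vanishing at the origin, Remark \ref{rem:model} applies to
\[
L_W:=\tfrac12|v|^2-c\cdot v+\tfrac12|a|^2+W=\tfrac12|v-a|^2+W+Dw\cdot v .
\]
The planar part of $a$ has first component $1-\beta(x_2)\cos2\pi x_1$, and vanishes only at the origin. The circles $\{x_2=s_i\}$ are periodic orbits. The circle $\{x_2=0\}$ consists of the origin and a homoclinic orbit. If $W$ vanishes near this circle, the closed set $\tM_{L_W}$ therefore contains
\[
\Xi:=\{(x,a(x)):x_2=0\}.
\]

Start from $W_1=0$. Given $W_j$, put $L_j:=L_{W_j}$, apply Step 1, and set
\[
W_{j+1}(x):=W_j(x)+t_j\chi_j(x_2)\prod_{y\in F_j}\phi(x-y)^{k_j}.
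\]
Here $\chi_j\ge0$ is smooth and vanishes exactly on the arc $|x_2|\le1/(j+2)$. The number $t_j>0$ is so small that the added term has $C^{k_j}$ norm at most $2^{-j}/k_j$. The limit $W$ is smooth, and $L_W\in\mathcal U_j$ for every $j$. Each $W_j$ vanishes near $\{x_2=0\}$, so \eqref{eq:trap} gives $\Xi\subset\limsup\Gamma_n(L_W)$.

The zero set of $W$ in $\T^2$ is the union of the circle $\{x_2=0\}$ and a countable set. An invariant probability measure can have atoms only at rest points, and it gives no mass to the homoclinic orbit. Hence $\mathcal M_{L_W}=\{x_1=x_2=0\}$, and $\Xi\not\subset\tM_{L_W}$.
\end{proof}

Theorems \ref{thm:lowdim} and \ref{thm:impossible} together give the following classification.

\begin{corollary}
A method converging to $\tM_L$ for every smooth Tonelli Lagrangian on $\T^d$ exists if and only if $d=1$. A method converging to $\tM_L$ for every smooth Tonelli Lagrangian without minimizing equilibria exists if and only if $d\le2$. This holds for both Kuratowski and Hausdorff convergence. Whenever such a method exists, the mass-threshold scheme with the parameters \eqref{eq:explicit} is one.
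\end{corollary}

\begin{remark}
By \eqref{eq:twoM} and a diagonal argument, for each $L$ there is a sequence $r_n\to0$ such that $\cS^{\eps_n,r_n,r_n^{d+1}}_{h_n,\tau_n}$ converges to $\tM_L$. For $d\ge2$, Theorem \ref{thm:impossible} shows that no rule computes a valid $r_n$, for all $L$, from finitely many samples.
\end{remark}

\appendix
\section{A Lemma on Flows on the Two-Torus}

The following fact belongs to the circle of ideas of Poincar\'e, Bendixson and Denjoy \cite{Denjoy}. We include a proof for Lipschitz fields.

\begin{lemma}\label{lem:planar}
Let $\psi^t$ be the flow of a Lipschitz vector field on $\T^2$, and let $\Lambda$ be a minimal set which is not a rest point. If $x\notin\Lambda$ and $\Lambda\subset\omega(x)$, then $x$ is wandering.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a short closed segment, transverse to the field, whose relative interior meets $\Lambda$. For small $t_1>0$ and every open interval $I\subset\Sigma$, the flow box $\bigcup_{|t|<t_1}\psi^t(I)$ is open. The boundary of $\Lambda\ne\T^2$ is nonempty, closed and invariant, so it equals $\Lambda$. Thus $\Lambda\cap\Sigma$ contains no interval. After shortening $\Sigma$, we may assume that its endpoints are not in $\Lambda$. Put $\Lambda_0:=\Lambda\cap\Sigma$.

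Let $P$ and $P^{-1}$ be the first return maps to $\Sigma$ in forward and backward time. Every half-orbit in $\Lambda$ is dense in $\Lambda$, so both maps are defined on $\Lambda_0$ and preserve it. These returns avoid the endpoints of $\Sigma$. Hence there is $\eta>0$ such that $P^{\pm1}$ are defined and continuous on the closed $\eta$-neighborhood of $\Lambda_0$ in $\Sigma$, and this neighborhood contains no endpoint of $\Sigma$. Both maps are injective, and they send points outside $\Lambda_0$ to points outside $\Lambda_0$.

The successive crossings $s_0,s_1,\dots$ of $\Sigma$ by the forward orbit of $x$ lie outside $\Lambda_0$ and accumulate at every point of $\Lambda_0$. It suffices to find an open interval $I\subset\Sigma$ which contains some $s_i$ and which no orbit meets at two different times. The flow box of $I$ then shows that $s_i$, and hence $x$, is wandering.

\emph{Case 1: $\Lambda$ is a periodic orbit.} We may choose $\Sigma$ so that $\Lambda_0=\{0\}$, in a coordinate for which the $s_i$ accumulate at $0$ from the right. Since $\T^2$ is orientable, $P^{\pm1}$ are increasing on $[-\eta,\eta]$. There are arbitrarily small $s_i>0$, with $i\ge1$, that are smaller than all earlier positive crossings. For such an $s_i$ close to $0$ we have $s_{i-1}=P^{-1}(s_i)\in(0,\eta)$, and therefore $P(s_{i-1})<s_{i-1}$. Choose $s\in(s_{i-1},\eta)$ with $P(s)<s_{i-1}$, and let $I:=(P(s),s)$. Then $s_{i-1}\in I$, and $P^k(I)\subset(0,P(s))$ for all $k\ge1$.

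\emph{Case 2: $\Lambda$ is not a periodic orbit.} Then $P$ has no periodic point in $\Lambda_0$, so $\Lambda_0$ is infinite. Call the components of $\Sigma\setminus\Lambda_0$ \emph{gaps}. The $s_i$ meet infinitely many gaps, since the closure of a gap contains at most two points of $\Lambda_0$. Call a gap \emph{short} if its length is at most $\eta$, and \emph{long} otherwise. There are finitely many long gaps. A short gap has both endpoints in $\Lambda_0$, and its images under $P$ and $P^{-1}$ are gaps.

Consider the short gaps that reach a long gap under both forward and backward iteration. Each belongs to a finite string $I,P(I),\dots,P^k(I)$ of short gaps, preceded and followed by a long one. Since $P$ is injective, such a string is determined by the long gap that follows it. So there are only finitely many gaps of this kind.

Consequently some $s_i$ lies in a short gap $I$ all of whose forward iterates, or all of whose backward iterates, are short gaps. If one of these iterates met $I$, it would equal $I$, and the endpoints of $I$ would be periodic points in $\Lambda_0$. This is impossible, so no orbit meets $I$ twice.
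\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bernard}
P.~Bernard, Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation on compact manifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{40} (2007), 445--452; corrected version arXiv:math/0512018.

\bibitem{BFZ}
A.~Bouillard, E.~Faou, and M.~Zavidovique, Fast weak--KAM integrators for separable Hamiltonian systems, \emph{Math. Comp.} \textbf{85} (2016), 85--117.

\bibitem{CM}
F.~Camilli and C.~Mendico, A fully discrete variational approximation of Mather measures and sets, arXiv:2609.15281, 2026.

\bibitem{CMsemi}
F.~Camilli and C.~Mendico, Semi-discrete approximation of Ma\~n\'e, Aubry and Mather sets, arXiv:2604.24148, 2026.

\bibitem{CMS}
M.~J.~Colbrook, I.~Mezi\'c, and A.~Stepanenko, Adversarial dynamical systems characterize when data-driven learning succeeds or fails, arXiv:2407.06312.

\bibitem{Denjoy}
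A.~Denjoy, Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore, \emph{J. Math. Pures Appl.} \textbf{11} (1932), 333--375.

\bibitem{Fathi}
A.~Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, lecture notes, 2008.

\bibitem{Garibaldi}
E.~Garibaldi and P.~Thieullen, Minimizing orbits in the discrete Aubry--Mather model, \emph{Nonlinearity} \textbf{24} (2011), 563--611.

\bibitem{GH}
L.~Gayral and M.~Hoyrup, Computable ergodic optimisation, arXiv:2607.11404, 2026.

\bibitem{Gomes}
D.~A.~Gomes, Viscosity solution methods and the discrete Aubry--Mather problem, \emph{Discrete Contin. Dyn. Syst.} \textbf{13} (2005), 103--116.

\bibitem{Hansen}
A.~C.~Hansen, On the solvability complexity index, the $n$-pseudospectrum and approximations of spectra of operators, \emph{J. Amer. Math. Soc.} \textbf{24} (2011), 81--124.

\bibitem{KD}
H.~J.~Kushner and P.~Dupuis, \emph{Numerical Methods for Stochastic Control Problems in Continuous Time}, 2nd ed., Springer, New York, 2001.

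\bibitem{Mane}
R.~Ma\~n\'e, On the minimizing measures of Lagrangian dynamical systems, \emph{Nonlinearity} \textbf{5} (1992), 623--638.

\bibitem{Mather}
J.~N.~Mather, Action minimizing invariant measures for positive definite Lagrangian systems, \emph{Math. Z.} \textbf{207} (1991), 169--207.

\bibitem{Oxtoby}
J.~C.~Oxtoby, Stepanoff flows on the torus, \emph{Proc. Amer. Math. Soc.} \textbf{4} (1953), 982--987.

\bibitem{Sorrentino}
A.~Sorrentino, \emph{Action-Minimizing Methods in Hamiltonian Dynamics}, Mathematical Notes, vol.~50, Princeton University Press, 2015.

\bibitem{Stepanoff}
W.~Stepanoff, Sur une extension du th\'eor\`eme ergodique, \emph{Compositio Math.} \textbf{3} (1936), 239--253.

\bibitem{Su}
X.~Su and P.~Thieullen, Convergence of discrete Aubry--Mather model in the continuous limit, \emph{Nonlinearity} \textbf{31} (2018), 2126--2155.

\bibitem{TranYu}
H.~V.~Tran and Y.~Yu, $L^\infty$ variational approximation of the Aubry set, arXiv:2609.01557, 2026.

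\end{thebibliography}
\end{document}
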